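\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qbar}{{\overline{\mathbb Q}}}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gdiv}{\Gamma^{\mathrm{div}}}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Rr}{\mathcal R}
\newcommand{\dd}{\mathbf d}

\begin{document}
\title[A Dobrowolski bound over radical extensions]{A Dobrowolski bound for tori\\ over radical extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

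\begin{abstract}
Let $\Gamma$ be a finitely generated group of algebraic numbers. R\'emond has conjectured that Lehmer's inequality, and its analogue for subvarieties of a torus, remain true over fields generated by radicals of elements of $\Gamma$, apart from the obvious exceptions. We prove the weak form of this conjecture, in every dimension, when the orders of the radicals involve finitely many primes. All roots of unity may be adjoined. The bound is optimal up to a power of a logarithm, and it depends polynomially on the largest prime involved. The proof uses congruences coming from wild ramification to bring an equation of the subvariety down to a low layer of the radical tower, where a theorem of Delsinne applies.
\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a number field and let $\Gamma\subseteq K^\times$ be a finitely generated group of rank~$r$. We write $\mu$ for the group of roots of unity in $\Qbar$, and $\Gdiv$ for the group of $\alpha\in\Qbar^\times$ such that $\alpha^N\in\Gamma$ for some $N\geq1$. For a set $S$ of rational primes, let $\Gamma_S$ be the subgroup obtained by allowing only those $N$ whose prime factors lie in $S$, and put
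$$
L=K(\mu,\Gamma_S)\,.
$$

Let $h$ be the absolute logarithmic Weil height, extended to $\Gm^k(\Qbar)$ by $h(x)=\sum_i h(x_i)$. Let $V$ be a proper irreducible subvariety of $\Gm^k$ over $\Qbar$. Its \emph{essential minimum} $\ess(V)$ is the infimum of the $\eta$ for which the points of height at most $\eta$ are Zariski dense in $V$. Its \emph{obstruction index} $\omega_L(V)$ is the least degree of a nonzero polynomial over $L$ vanishing on $V$. We say that $V$ is \emph{$\Gamma$-transverse} if no nontrivial character of $\Gm^k$ is constant on $V$ with value in $\Gdiv$. For a point $\alpha$ of $\Gm$, the two invariants are $h(\alpha)$ and $[L(\alpha):L]$, and transversality means that $\alpha\notin\Gdiv$.

R\'emond's generalization of the Lehmer problem \cite[Conj. 3.4]{Rem17} predicts that $\ess(V)\geq c/\omega_L(V)$ for every $\Gamma$-transverse $V$, with $c>0$ independent of $V$. This contains Lehmer's conjecture. The \emph{weak form} of the conjecture, which corresponds to Dobrowolski's theorem \cite{Dob79}, asks for $\ess(V)\geq c(\varepsilon)\,\omega_L(V)^{-1-\varepsilon}$ for every $\varepsilon>0$. The \emph{degree one form} asks only that the height be bounded away from zero on $L^\times\setminus\Gdiv$.

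When $r=0$, the weak form is due to Amoroso and Zannier \cite{AZ00} for $k=1$ and to Delsinne \cite{Del09} in general. For towers of radicals, the known results concern the degree one form. Amoroso \cite{Amo16} and Plessis \cite{Ple22} treated cases in which the $p$-power roots of one number are adjoined. Conti, Del Corso, Plessis, and Terracini \cite{CDPT26} recently proved the degree one form for finite $S$, provided that for all but at most one $p\in S$ the group $\Gamma$ consists of units at some place above $p$. As far as we know, the weak form has not been established in any case with $r\geq 1$ and $S$ nonempty, even for $k=1$. We prove it for every $\Gamma$, every finite $S$, and every $k$.

\begin{theorem}\label{theorem: main}
There exist $c>0$, depending only on $K$, $\Gamma$, and $k$, and $\kappa>0$, depending only on $r$ and $k$, with the following property. Suppose that every prime in $S$ is at most $P$, where $P\geq 2$. Then every $\Gamma$-transverse subvariety $V$ of $\Gm^k$ satisfies
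$$
\ess(V)\geq \frac{c}{\omega_L(V)}\,\big(P\log (2\omega_L(V))\big)^{-\kappa}\,.
$$
\end{theorem}

The exponent of $\omega_L(V)$ is optimal, as one sees by extracting roots of a fixed number outside $\Gdiv$. We will in fact allow the variables to have different degrees.

\begin{theorem}\label{theorem: weighted}
There exist $c$ and $\kappa$ as above with the following property. Suppose that every prime in $S$ is at most $P$, where $P\geq2$. Let $V\subseteq\Gm^k$ be $\Gamma$-transverse, and let $F\in L[x_1,\dots,x_k]$ be a nonzero polynomial vanishing on $V$. Let $d_i\geq 1$ be integers with $\deg_{x_i}F\leq d_i$, and put $d=\max_i d_i$. Then the points $x\in V(\Qbar)$ with
$$
\sum_{i=1}^k d_i\,h(x_i)\leq c\,(P\log (2d))^{-\kappa}
$$
are not Zariski dense in $V$.
\end{theorem}

For points, this gives a version over $L$ of the product inequality of Amoroso and David \cite{AD99}.

\begin{corollary}\label{corollary: product}
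There exist $c$ and $\kappa$ as above with the following property. Suppose that every prime in $S$ is at most $P$, where $P\geq2$. Let $\alpha_1,\dots,\alpha_k\in\Qbar^\times$ be multiplicatively independent modulo $\Gdiv$, and put $D=[L(\alpha_1,\dots,\alpha_k):L]$. Then
$$
h(\alpha_1)\cdots h(\alpha_k)\geq \frac cD\,(P\log (2D))^{-\kappa}\,.
$$
\end{corollary}

The case $k=D=1$ shows that the hypothesis on units in \cite{CDPT26} can be dropped. Our bounds tend to zero as $P$ grows, and we do not prove any form of the conjecture for infinite $S$.

The proof attaches to an equation $F$ of $V$, and to each $p\in S$, a level. This is the first layer of the $p$-power radical tower over which $F$ is defined up to torsion translations. If all levels are low, we regard the radicals as additional coordinates and apply Delsinne's theorem. If some level is high, then $V$ has many conjugates that are algebraically distinct but $p$-adically close, and the product formula shows that its points cannot be small.

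Several ingredients of the second case have a history. Playing a ramified congruence against a descent goes back to \cite{AD00} and \cite{AZ00}. The last layer of a $p$-adic Lie filtration, together with the normal closure of a decomposition group in it, is used in \cite{CPT26} and \cite{CDPT26}. We need a number of layers that grows with the degree. The determinant argument is of the kind introduced by Cantor and Straus \cite{CS82}, and Amoroso and Viada \cite{AV12} compare the Hilbert function of a variety with that of a union of its transforms. Here an equation of minimal support takes the place of a zero estimate, and $p$-power exponents take the place of multiplicities.

\subsection*{Notation and terminology.}
From now on every prime in $S$ is at most $P$. Constants implied by $\ll$ and $\gg$ depend only on $K$, $\Gamma$, and $k$. Exponents named $\kappa_i$ depend only on $r$ and $k$. Enlarging $K$ strengthens the statements, and the torsion of $\Gamma$ affects neither $L$ nor $\Gdiv$. We therefore assume that $K/\Q$ is Galois and that $\Gamma$ is free on $\gamma_1,\dots,\gamma_r$, and we put $h_\Gamma=\sum_l h(\gamma_l)$.

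For a place $w$ of a number field $E$, the absolute value $|\cdot|_w$ extends the usual one on $\Q$, and the \emph{weight} of $w$ is $[E_w:\Q_w]/[E:\Q]$. If $w$ is finite, then $\Oo_w\subseteq E$ is its valuation ring. The \emph{support} of a polynomial is the set of exponents of the monomials occurring in it.

\section{Kummer theoretic input}
Fix compatible systems of primitive roots of unity $\zeta_N$ and of radicals $\gamma_l^{1/N}$. An element $g\in\Gal(\Qbar/K)$ determines a pair $(a,b)\in\widehat\Z^\times\ltimes\widehat\Z^r$ by
$$
g(\zeta_N)=\zeta_N^a\,,\qquad g(\gamma_l^{1/N})=\zeta_N^{b_l}\gamma_l^{1/N}\,,
$$
the group law being $(a,b)(a',b')=(aa',b+ab')$. By Kummer theory (see for instance \cite{PS19}), the degree of $K(\zeta_N,\gamma_1^{1/N},\dots,\gamma_r^{1/N})$ over $K(\zeta_N)$ is $\gg N^r$. The image of $\Gal(\Qbar/K)$ is thus open. Let $N_0$ be such that it contains every pair congruent to $(1,0)$ modulo $N_0$.

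Choose a monic separable polynomial $\varphi\in\Z[X]$ with $\varphi(0)\neq0$ and $\varphi(1)=0$, whose roots generate a field containing $K$ and a multiplicative group containing $\Gamma$. Put $\Delta=\varphi(0)\operatorname{disc}(\varphi)$ and
$$
e_p=2+2v_p(\Delta)+v_p(N_0)\,,\qquad\text{so that}\qquad p^{e_p}\ll p^2\,.
$$
We regard $G=\Gal(L/K)$ as a subgroup of $\widehat\Z^\times\ltimes\prod_{p\in S}\Z_p^r$. For $p\in S$ and $m\geq e_p$, it contains the normal subgroup
$$
G_p(m)=(1+p^m\Z_p)\ltimes p^m\Z_p^r\,,
$$
whose components at the primes other than $p$ are trivial.

\begin{proposition}\label{proposition: cocycle}
Let $p\in S$ and $m\geq e_p$, and let $c\colon G_p(m)\rightarrow\mu$ be a continuous cocycle. Then $c(g)=g(\xi)/\xi$ for some $\xi\in\Gamma_{\{p\}}$ with $h(\xi)\leq p^{-m}h_\Gamma$.
\end{proposition}

\begin{proof}
The group $G_p(m)$ is pro-$p$ and acts trivially on roots of unity of order prime to $p$, so $c$ takes values in $\mu_{p^\infty}$. On the subgroup $p^m\Z_p^r$, it is a continuous homomorphism. It therefore agrees there with the coboundary of $\xi_0=\prod_l\gamma_l^{t_l}$, for suitable $t_l\in\Z[1/p]$ with $0\leq t_l<p^{-m}$.

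After division by this coboundary, $c$ factors through $1+p^m\Z_p$, and so it is determined by its value $\zeta$ at a topological generator $a$. Choose $\zeta'\in\mu_{p^\infty}$ with $\zeta'^{\,a-1}=\zeta$, and take $\xi=\zeta'\xi_0$.
\end{proof}

\section{Ramification theoretic input}
Let $p\in S$. Fix an embedding $\Qbar\hookrightarrow\Qbar_p$, and let $v$ be the valuation with $v(p)=1$. Let $\Rr^u\subseteq\Gal(\Qbar_p/\Q_p)$ be the ramification groups in the upper numbering. We refer to \cite[Chap. IV]{Ser79} for their properties and for the Herbrand function $\psi$. The following is a variant of the ramification bound of \cite{Fon85}. We prove it because the $\gamma_l$ need not be units.

\begin{proposition}[After Fontaine]\label{proposition: Fontaine}
For $m\geq e_p$, the group $\Rr^{m+e_p}$ fixes $K$, and its image in $G$ lies in $G_p(m)$.
\end{proposition}

\begin{proof}
Put $u=m+e_p$. Let $M$ be the splitting field of $f(X)=\varphi(X^{p^m})$ over $\Q_p$. It contains $K$, $\zeta_{p^m}$, and the $\gamma_l^{1/p^m}$. Radicals and roots of unity of order prime to $p$ generate extensions of $K$ that are tame above $p$. It thus suffices to show that $\Rr^u$ fixes every root $\theta$ of $f$.

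Write the ring of integers of $M$ as $\Z_p[\pi]$, let $\Phi$ be the minimal polynomial of $\pi$, and write $\theta=A(\pi)$ with $A\in\Z_p[X]$. Put $s=(\psi_{M/\Q_p}(u)+1)/e(M/\Q_p)$. The disc $\mathcal D=\{z\in\Qbar_p: v(z-\pi)\geq s\}$ contains $\sigma\pi$ for all $\sigma\in\Rr^u$. For $z\in\mathcal D$ we have, by \cite[IV, \S3, Lem. 3]{Ser79},
$$
v(\Phi(z))\geq\sum_{\tau\in\Gal(M/\Q_p)}\min\{v(\tau\pi-\pi),s\}=u+1\,.
$$
Since $\Phi$ divides $f\circ A$ in $\Z_p[X]$, it follows that $v(f)\geq u+1$ on $A(\mathcal D)$.

Suppose that $\sigma\theta\neq\theta$ for some $\sigma\in\Rr^u$. Then $A(\mathcal D)$ is a disc containing $\theta$ and $\sigma\theta$, so all coefficients of $f(\theta+(\sigma\theta-\theta)X)$ have valuation at least $u+1$. In particular
\begin{equation}\label{equation: linear}
v(f'(\theta))+v(\sigma\theta-\theta)\geq u+1\,.
\end{equation}
On the other hand, $v(f'(\theta))\leq m+v(\Delta)$. Moreover, $\sigma\theta-\theta$ either divides the difference of two distinct roots of $\varphi$, or equals $(\zeta-1)\theta$ for a root of unity $\zeta\neq1$. Hence $v(\sigma\theta-\theta)\leq v(\Delta)+1$. These two bounds contradict \eqref{equation: linear}.
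\end{proof}

Write $e=e_p$, and let $j>2e$ and $n\geq 2(j+e)$ be integers. Put $m=n-j-e$ and
$$
H=G_p(m)/G_p(n)\,,\qquad \lambda=\big([K:\Q]\,p^{r+1}|H|\big)^{-1}\,.
$$
As $2m\geq n$, the map $(a,b)\mapsto p^{-m}(a-1,b)$ identifies $H$ with the additive group $(\Z/p^{j+e}\Z)^{1+r}$. Let $E\subseteq L$ be a finite Galois extension of $K$ that is fixed by $G_p(n)$ and contains $\zeta_{p^n}$ and the $\gamma_l^{1/p^n}$. Then $H$ is a normal subgroup of $\Gal(E/K)$.

\begin{proposition}\label{proposition: places}
Let $H'$ be a subgroup of $H$ that does not contain $G_p(n-1)/G_p(n)$. Call a place $w\mid p$ of $E$ \emph{good} if there is an element $\sigma\in H$ fixing $w$ such that:
\begin{enumerate}[i)]
\item $|\sigma x-x|_w\leq p^{-\lambda}$ for every $x\in\Oo_w$;
\item the order of $\sigma$ in $H/H'$ is at least $p^{j-2e}$.
\end{enumerate}
Then the good places have total weight at least $1/2$.
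\end{proposition}

\begin{proof}
Let $w$ be any place of $E$ above $p$, and choose the embedding into $\Qbar_p$ so that it induces $w$. Put $u=m+e$. The cyclotomic character maps $\Rr^u$ onto $1+p^u\Z_p$ \cite[IV, \S4]{Ser79}. By Proposition \ref{proposition: Fontaine}, some element of $\Rr^u$ therefore has an image in $H$ of the form $\sigma=(p^e,\beta)$.

We check that $\sigma$ satisfies $i)$. Let $D=\Gal(E_w/K_w)$ and $u'=\psi_{K_w/\Q_p}(u)$. The image of $\Rr^u$ in $D$ is $D^{u'}$. Since $\psi_{K_w/\Q_p}(u-1)\leq u'-1$, the group $D^{u'-1}$ lies in the image of $\Rr^{u-1}$, and hence in that of $G_p(m-1)$. Its order is thus at most $p^{r+1}|H|$. Consequently $\sigma$ belongs to the lower ramification group $D_t$, where
$$
t=\int_0^{u'}[D^0:D^s]\,ds\geq [D^0:D^{u'-1}]\geq\frac{|D^0|}{p^{r+1}|H|}\,.
$$
As $e(E_w/\Q_p)\leq[K:\Q]\,|D^0|$, this gives $i)$.

For $g\in\Gal(E/K)$, the element $g\sigma g^{-1}$ satisfies $i)$ at the place $gw$. It is enough to show that it satisfies $ii)$ for at least half of the elements $g$. Every conjugate of $\sigma$ has the form $(p^e,\beta')$. Conjugating it further by $(1,p^ex)\in G$, with $x\in\Z_p^r$, gives $(p^e,\beta'-p^{2e}x)$. This element fails $ii)$ exactly when its multiple
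\begin{equation}\label{equation: multiple}
\big(p^{j-e-1},\;p^{j-2e-1}\beta'-p^{j-1}x\big)
\end{equation}
lies in $H'$. The set of such $x$ is empty or a coset of a subgroup of $\Z_p^r$, so we need only show that it is not all of $\Z_p^r$.

If it were, then $H'$ would contain $(0,p^{j-1}x)$ for every $x$. Multiplying \eqref{equation: multiple} by $p^{2e}$, we would also find $(p^{j+e-1},0)\in H'$. Then $H'$ would contain $p^{j+e-1}H=G_p(n-1)/G_p(n)$, contrary to the hypothesis.
\end{proof}

\section{The level of an equation}
For a tuple $\dd=(d_1,\dots,d_k)$ of positive integers, put $d=\max_id_i$ and $h_\dd(x)=\sum_id_ih(x_i)$.

\begin{definition}\label{definition: pair}
A \emph{pair of degree $\dd$} consists of an irreducible subvariety $V\subseteq\Gm^k$ over $\Qbar$ and a nonzero $F\in L[x_1,\dots,x_k]$ vanishing on $V$, with $\deg_{x_i}F\leq d_i$. We always scale $F$ so that one of its coefficients is $1$. For $\eta>0$, the pair is \emph{$\eta$-small} if the points with $h_\dd\leq\eta$ are Zariski dense in $V$. It is \emph{reduced} if:
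\begin{enumerate}[i)]
\item every polynomial over $L$ that vanishes on $V$, and whose support is contained in that of $F$, is a scalar multiple of $F$;
\item the differences of elements of the support of $F$ generate $\Z^k$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{proposition: reduced}
Let $(V,F)$ be an $\eta$-small pair of degree $\dd$, with $V$ $\Gamma$-transverse. Then, for some $1\leq k'\leq k$, there is a reduced $\eta'$-small pair $(V',F')$ of degree $\dd'$ in $\Gm^{k'}$, with $V'$ $\Gamma$-transverse, $\eta'\ll\eta$, and $d'\ll d$.
\end{proposition}

\begin{proof}
Among the nonzero polynomials over $L$ that vanish on $V$ and have support contained in that of $F$, replace $F$ by one of minimal support. Then $i)$ holds, and $F$ is not a monomial. Let $\Lambda\neq0$ be the lattice generated by the differences of elements of its support.

These differences have norm at most $1$ for the norm $\|u\|=\max_i|u_i|/d_i$. By lattice reduction, $\Lambda$ has a basis $u_1,\dots,u_{k'}$ such that $\sum_i|t_i|\,\|u_i\|\ll\|\sum_it_iu_i\|$ for all real $t_i$. Put $y_i=x^{u_i}$, and write $F$ as a Laurent monomial times $F'(y)$, where $F'$ is a polynomial divisible by no $y_i$. Let $V'$ be the Zariski closure of the image of $V$ under $x\mapsto y$. Then $(V',F')$ is reduced and $V'$ is $\Gamma$-transverse.

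The degree $d_i'=\deg_{y_i}F'$ is positive. It is a coordinate, in our basis, of a vector of norm at most $1$, so $d'_i\|u_i\|\ll1$. The proposition follows from $\|u_i\|\geq1/d$ and $h(y_i)\leq\|u_i\|\,h_\dd(x)$.
\end{proof}

Let $(V,F)$ be a reduced pair, and let $G$ act on the coefficients of $F$. Let $U$ be the set of $g\in G$ such that $gF$ is proportional to $F(c(g)x)$ for some $c(g)\in\mu^k$. This is an open subgroup of $G$. By condition $ii)$ the point $c(g)$ is unique, and $c\colon U\rightarrow\mu^k$ is a continuous cocycle. The \emph{level} of the pair at $p\in S$ is the least integer $n_p\geq e_p$ such that $G_p(n_p)\subseteq U$.

\begin{proposition}\label{proposition: translate}
Let $(V,F)$ be a reduced $\eta$-small pair of degree $\dd$, let $p\in S$, and let $m\geq n_p$. Then there is $\xi\in\Gamma_{\{p\}}^k$ such that the pair $(\xi V,F(x/\xi))$ is reduced and $(\eta+kdh_\Gamma p^{-m})$-small, has the same group $U$, and has coefficients fixed by $G_p(m)$.
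\end{proposition}

\begin{proof}
Apply Proposition \ref{proposition: cocycle} to each coordinate of $c$, so that $c(g)=g(\xi)/\xi$ on $G_p(m)$. Then $G_p(m)$ fixes the ratios of the coefficients of $F(x/\xi)$. The other assertions hold because $\xi$ is defined over $L$, the point $g(\xi)/\xi$ is torsion for every $g\in G$, and $h_\dd(\xi)\leq kdh_\Gamma p^{-m}$.
\end{proof}

\begin{remark}\label{remark: successive}
Translation by $\xi$ preserves $\Gamma$-transversality. Moreover, $\xi$ is fixed by the groups $G_{p'}(m')$ with $p'\neq p$. We can therefore apply the proposition at several primes in turn without undoing the earlier steps.
\end{remark}

\section{Equations of high level}

\begin{proposition}\label{proposition: high}
There is a number $\Theta=C(P\log(2d))^{\kappa_1}$, with $C$ depending only on $K$, $\Gamma$, and $k$, such that $\Theta\geq p^{e_p}$ for all $p\in S$ and the following holds. Let $(V,F)$ be a reduced $\eta$-small pair of degree $\dd$, of level $n$ at some $p\in S$. Suppose that $p^n>\Theta$ and that $G_p(n)$ fixes the coefficients of $F$. Then $\eta\geq1/\Theta$.
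\end{proposition}

\begin{proof}
\emph{Choice of parameters.} Let $Q$ be the least power of $p$ with $Q\geq C_1\log(2d)$, where $C_1$ is a large constant. Put $e=e_p$, and define $j$ by $p^{j-2e}=pQ^k$. Let $q$ be the least power of $p$ with
$$
q\geq[K:\Q]\,p^{(j+e+1)(r+1)}\,.
$$
Since $p^e\ll p^2$, we have $q\ll(pQ)^{\kappa_0}$ for some $\kappa_0$. We can therefore fix $C_1$, independently of $p$ and $d$, so that
\begin{equation}\label{equation: Q}
Q\log p\geq4k\log(q^{k+1}d)\,.
\end{equation}
Choose $C$ and $\kappa_1$ so that $\Theta\geq p^{2(j+e)}$ and $\Theta\geq12q^{k+2}$ for all $p\in S$. Then $n\geq2(j+e)$ and $q$ divides $p^n$. Take $H$, $\lambda$, and $E$ as in Proposition \ref{proposition: places}, with $E$ containing the coefficients of $F$. Note that $\mu_q\subseteq E$, $q\lambda\geq1$, and $|H|\leq q$.

For $s\geq1$, let $B_s$ be the set of monomials $x^a$ with $0\leq a_i<sd_i$ for all $i$. For a closed subset $Z\subseteq\Gm^k$, let $\rk_s(Z)$ be the dimension of the space of functions on $Z$ spanned by $B_s$.

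\smallskip
\emph{The conjugates of $V$ impose independent conditions.} Let $I$ be the prime ideal of Laurent polynomials over $E$ that vanish on $V$, and let $X$ be its zero set. The group $\mathcal H=\mu_q^k\rtimes H$ acts on Laurent polynomials over $E$, the first factor by translation and the second on coefficients. It thus acts on closed subsets defined over $E$, and this action preserves each $\rk_s$.

Let $\Sigma$ be the stabilizer of the line $E\cdot F$, and let $H'$ be its image in $H$. Since the pair is reduced, we have $\Sigma\cap\mu_q^k=1$ and, for $\theta\in\mathcal H$,
\begin{equation}\label{equation: separate}
\theta F\in I\quad\Longleftrightarrow\quad\theta\in\Sigma\,.
\end{equation}
The preimage of $H'$ in $G$ lies in $U$. As $n$ is the level, $H'$ does not contain $G_p(n-1)/G_p(n)$. Put
$$
M=[H:H']\,,\qquad R=[\mathcal H:\Sigma]=q^kM\leq q^{k+1}\,,\qquad X_1=\bigcup_{\theta\in\Sigma}\theta X\,,\qquad Z=\bigcup_{\theta\in\mathcal H}\theta X\,,
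$$
and let $Y$ be the image of $Z$ under the $q$-th power map.

Let $\theta_1,\dots,\theta_R$ represent $\mathcal H/\Sigma$, and put $F_l=\prod_{l'\neq l}\theta_{l'}F$. By \eqref{equation: separate}, the polynomial $F_l$ vanishes on $\theta_{l'}X_1$ for $l'\neq l$, and on no $E$-irreducible component of $\theta_lX_1$. The products of $F_1,\dots,F_R$ with the elements of $B_R$ thus span a space of functions on $Z$ of dimension $R\cdot\rk_R(X_1)$. These products lie in the span of $B_{2R}\subseteq B_{qR}$. On the other hand, each element of $B_{qR}$ is the $q$-th power of an element of $B_R$ times one of $q^k$ fixed monomials. Hence
$$
R\cdot\rk_R(X_1)\leq\rk_{qR}(Z)\leq q^k\rk_R(Y)\,.
$$
Setting $\rho=M\cdot\rk_R(X_1)$, we obtain $1\leq\rho\leq\rk_R(Y)\leq(Rd)^k$.

Heights are invariant under conjugation and torsion translation, so the points with $h_\dd\leq q\eta$ are Zariski dense in $Y$. We can thus find $\rho$ such points $z_1,\dots,z_\rho$ and monomials $b_1,\dots,b_\rho\in B_R$ such that
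$$
\delta=\det\big(b_i(z_l)\big)_{1\leq i,l\leq\rho}\neq0\,.
$$

\smallskip
\emph{The determinant is small at the good places.} For a place $w$ and a point $z=(z^{(1)},\dots,z^{(k)})$, put $\|z\|_w=\prod_i\max\{1,|z^{(i)}|_w\}^{QRd_i}$. Let $w$ be a good place of $E$, extended in any way to $\Qbar$, and let $\sigma$ be given by Proposition \ref{proposition: places}. We claim that
\begin{equation}\label{equation: gain}
|\delta|_w\leq p^{-Q\rho/2}\prod_{l=1}^\rho\|z_l\|_w\,.
\end{equation}

Let $T\subseteq H$ represent the orbits of $\sigma$ on $H/H'$, so that $|T|\leq M/(pQ^k)$. In the free $\Oo_w$-module with basis $B_R$, let $W$ be the submodule of polynomials vanishing on $\tau X_1$ for every $\tau\in T$. It is a direct summand, of corank at most $|T|\rk_R(X_1)\leq\rho/(pQ^k)$. Extend a basis of $W$ to a basis $(f_i)$ of the whole module.

For a polynomial $f$, let $f^{[q]}$ be obtained by raising its coefficients to the $q$-th power. Consider the polynomials
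\begin{equation}\label{equation: basis}
g_{i,a}=x^a\cdot\big(f_i^{[q]}(x)\big)^Q\,,\qquad a\in\{0,\dots,Q-1\}^k\,.
\end{equation}
They lie in the free $\Oo_w$-module with basis $B_{QR}$. Modulo the maximal ideal they are equal to $x^af_i^{[qQ]}(x^Q)$. In characteristic $p$, raising the entries of an invertible matrix to a $p$-power exponent leaves it invertible. The polynomials \eqref{equation: basis} therefore form a basis of this module. Each of them satisfies $|g_{i,a}(z)|_w\leq\|z\|_w$.

Suppose now that $f_i\in W$ and $z\in Y$. Every coset in $\mathcal H/\Sigma$ has a representative $\zeta\sigma^t\tau$, with $\zeta\in\mu_q^k$, $t\geq0$, and $\tau\in T$. Hence $z=y^q$ for some $y\in\sigma^t\tau X_1$. The polynomial $\sigma^tf_i$ vanishes at $y$, and so
$$
f_i^{[q]}(z)=\big(f_i^{[q]}(y^q)-f_i(y)^q\big)+\big((f_i-\sigma^tf_i)(y)\big)^q\,.
$$
Regard the two terms on the right as polynomials in $y$. The coefficients of the first are divisible by $p$. Those of the second have absolute value at most $p^{-q\lambda}\leq p^{-1}$. Both terms have degree at most $q(Rd_l-1)$ in $y_l$. It follows that
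$$
|g_{i,a}(z)|_w\leq p^{-Q}\|z\|_w\,.
$$
This stronger bound thus holds on $Y$ for all but at most $\rho/p\leq\rho/2$ elements of the basis \eqref{equation: basis}. By the Cauchy--Binet formula, $\delta$ is an $\Oo_w$-linear combination of the minors of size $\rho$ of the matrix $(g_{i,a}(z_l))$. This proves \eqref{equation: gain}.

\smallskip
\emph{The product formula.} Work in a number field containing $E$ and the coordinates of the $z_l$. At every finite place we have $|\delta|_w\leq\prod_l\|z_l\|_w$. At the infinite places, Hadamard's inequality gives $|\delta|_w\leq\rho^{\rho/2}\prod_l\|z_l\|_w$. The places where \eqref{equation: gain} holds have total weight at least $1/2$. After division by $\rho$, the product formula yields
$$
\frac Q4\log p\leq\frac12\log\rho+QRq\,\eta\,.
$$
By \eqref{equation: Q}, the first term on the right is at most $(Q/8)\log p$. We conclude that $\eta\geq(\log p)/(8Rq)\geq1/\Theta$.
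\end{proof}

\section{Equations of low level}
We will use Delsinne's lower bound for the essential minimum \cite[\S1]{Del09}. For every $s\geq1$, there are $c(s)>0$ and $\kappa(s)>0$ such that every proper irreducible subvariety $Z\subseteq\Gm^s$ contained in no proper algebraic subgroup satisfies
\begin{equation}\label{equation: Delsinne}
\ess(Z)\geq\frac{c(s)}{\omega\,(\log(3\omega))^{\kappa(s)}}\,,\qquad\text{where }\omega=\omega_{\Q(\mu)}(Z)\,.
\end{equation}

\begin{proposition}[After Delsinne]\label{proposition: low}
Let $(V,F)$ be an $\eta$-small pair of degree $\dd$, with $V$ $\Gamma$-transverse. Suppose that the coefficients of $F$ lie in $K(\mu,\gamma_1^{1/N},\dots,\gamma_r^{1/N})$. Then $\eta\gg(\log(2dN))^{-\kappa_2}$.
\end{proposition}

\begin{proof}
We may assume that $\eta\leq1$. Put
$$
N'=N\lceil d/\eta\rceil\,,\qquad D=\lceil\eta N'\rceil\,,\qquad a_i=\lceil D/d_i\rceil\,.
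$$
Then $d\leq D\leq2\eta N'$. Let $V'$ be an irreducible component of the preimage of $V$ under $x\mapsto(x_1^{a_1},\dots,x_k^{a_k})$. It satisfies $\ess(V')\leq\eta/D\leq1/N'$. The polynomial $F'=F(x_1^{a_1},\dots,x_k^{a_k})$ vanishes on $V'$ and has degree at most $2kD$.

Let $t=(\gamma_1^{1/N'},\dots,\gamma_r^{1/N'})$ and $Z=V'\times\{t\}\subseteq\Gm^{k+r}$. Then $\ess(Z)\ll1/N'$. Since $V$ is $\Gamma$-transverse and the $\gamma_l$ are multiplicatively independent, $Z$ lies in no proper algebraic subgroup.

The polynomials of degree at most $\nu$ in $k+r$ variables over $\Q(\mu)$ form a space of dimension at least $(\nu+1)^{k+r}/(k+r)!$. Such a polynomial vanishes on $Z$ if its specialization at $t$ is divisible by $F'$. This amounts to at most $2kD(\nu+1)^{k-1}$ linear conditions over $K(\mu,t)$, a field of degree at most $[K:\Q]N'^{\,r}$ over $\Q(\mu)$. Therefore
$$
\omega_{\Q(\mu)}(Z)\ll(DN'^{\,r})^{1/(r+1)}\ll N'\eta^{1/(r+1)}\,.
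$$
Now \eqref{equation: Delsinne} gives $\eta\gg(\log(2dN/\eta))^{-\kappa_3}$, with $\kappa_3=(r+1)\kappa(k+r)$. As $\log(2dN/\eta)\ll\eta^{-1/(2\kappa_3)}\log(2dN)$, the proposition holds with $\kappa_2=2\kappa_3$.
\end{proof}

\section{Proof of Theorems \ref{theorem: main} and \ref{theorem: weighted}}
Theorem \ref{theorem: main} follows from Theorem \ref{theorem: weighted} on taking every $d_i$ equal to $\omega_L(V)$. For the latter, let $(V,F)$ be an $\eta$-small pair of degree $\dd$, with $V$ $\Gamma$-transverse. We must show that $\eta\gg(P\log(2d))^{-\kappa}$ for a suitable $\kappa$. By Proposition \ref{proposition: reduced} we may assume that the pair is reduced, and we may also assume that $\eta\leq1$. With $\Theta$ as in Proposition \ref{proposition: high}, put
$$
A=\max\{\Theta,\;kdPh_\Gamma/\eta\}\,.
$$

Suppose first that $p^{n_p}>A$ for some $p\in S$. Proposition \ref{proposition: translate}, with $m=n_p$, produces a reduced $2\eta$-small pair of the same level whose coefficients are fixed by $G_p(n_p)$. Proposition \ref{proposition: high} then gives $2\eta\geq1/\Theta$, as required.

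Suppose instead that $p^{n_p}\leq A$ for all $p\in S$. Let $m_p$ be the least integer with $p^{m_p}>A$, and apply Proposition \ref{proposition: translate} with $m=m_p$ at each $p\in S$ in turn. By Remark \ref{remark: successive}, and since $|S|\leq P$, we obtain a $2\eta$-small pair whose variety is $\Gamma$-transverse and whose coefficients are fixed by every $G_p(m_p)$. These coefficients lie in $K(\mu,\gamma_1^{1/N},\dots,\gamma_r^{1/N})$, where $N=\prod_{p\in S}p^{m_p}$. We have
$$
\log N\leq P\log(PA)\ll P\log(2dP/\eta)\,,
$$
so Proposition \ref{proposition: low} gives $\eta\gg(P\log(2dP/\eta))^{-\kappa_2}$. Finally, $\log(2dP/\eta)\ll\eta^{-1/(2\kappa_2)}P\log(2d)$, and hence $\eta\gg(P\log(2d))^{-4\kappa_2}$. \qed

\section{Proof of Corollary \ref{corollary: product}}
The $\alpha_i$ are not roots of unity, so their heights are positive. Put
$$
t=\big(D\,h(\alpha_1)\cdots h(\alpha_k)\big)^{1/k}\,,\qquad d_i=\min\{D,\lfloor t/h(\alpha_i)\rfloor\}\,.
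$$
Then $\prod_i(d_i+1)>D$. Hence some nonzero polynomial over $L$, of degree at most $d_i$ in $x_i$, vanishes at $(\alpha_1,\dots,\alpha_k)$. At least one $d_i$ is positive. Discard the coordinates with $d_i=0$. The resulting point is $\Gamma$-transverse, and Theorem \ref{theorem: weighted} gives
$$
kt\geq\sum_id_ih(\alpha_i)\gg(P\log(2D))^{-\kappa}\,.
$$
Raising this to the $k$-th power proves the corollary, with $k\kappa$ in place of $\kappa$. \qed

\end{document}
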